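# The Exact Error of the Hard Edge Law in the Correlated Real Wishart-Laguerre Ensemble with Arbitrary Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest eigenvalue of real Gaussian Wishart matrices of size $p\times n$ with correlation matrix $C$. Its hard edge limit is known explicitly for $C=\mathbf 1_p$ and fixed topology $\nu=n-p$. We determine the distance between this limit law and the true distribution, up to absolute constants, for all $p$, all $\nu$ and all $C$. The distance is comparable to $\min(1,\delta)$, where $\delta$ is an explicit cubic sum over the spectrum of $C$. Hence the hard edge law holds if and only if $\delta\to0$, whether or not the topology grows. Without correlations the error is of exact order $\min(1,(\nu+1)^2/p^2)$ for $\nu\ne1$. The proof rests on an exact representation of the gap probability by a diffusion, valid for both parities of $\nu$.

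*Keywords: correlated real Wishart matrices, gap probability, smallest eigenvalue, hard edge, optimal rate of convergence, breakdown of universality*

## 1. Introduction

The real Wishart-Laguerre ensemble models sample correlations in multivariate statistics and the low-lying Dirac spectrum in two-colour QCD. Its smallest eigenvalue is usually fitted to the hard edge law, with the scale as a free parameter. In applications the matrix is finite, its rows are correlated, and the topology need not be small. One therefore wants to know when such a fit is justified, and how accurate it is.

For uncorrelated entries, Edelman [1] found a recursion in $p$, and Nagao and Forrester [2] found Pfaffian formulas for odd $\nu$. Wirtz, Akemann, Guhr, Kieburg and Wegner [3] solved the case of even $\nu$ and computed the limit $p\to\infty$ at fixed $\nu$. Their simulations, and the supersymmetric analysis of Wirtz and Guhr [4], indicate that this limit survives moderate correlations. In [3] it is asked if and when it breaks down.

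Finite size corrections have been studied at fixed $\nu$. For complex matrices the first correction can be absorbed in the scale [5, 6], and Hachem, Hardy and Najim [7] computed it for correlated complex matrices. Forrester and Trinh [8] obtained an $O(p^{-2})$ error for uncorrelated $\beta$-ensembles with integer exponent, which covers odd $\nu$. See [9] for a review.

For growing $\nu$ the Tracy-Widom law appears. This is known for uncorrelated matrices, including the range $1\ll\nu\ll p$ [10], and at regular edges of correlated matrices with $\nu\asymp p$ [11, 12]. Isolated eigenvalues of $C$ can destroy it [13, 14].

Our goal is to remove both hypotheses, $C=\mathbf 1_p$ and $\nu$ fixed, from the limit theorem of [3]. We replace it by matching upper and lower bounds that need no assumption on $p$, $\nu$ or $C$.

The gap probability satisfies differential equations of Muirhead's type [15]. We read one of them as the generator of a diffusion, as is customary for Loewner evolutions [16]. The one-spike equation is due to Ramírez and Rider [17], and its soft edge limit is the Riccati diffusion of [18, 14]. The main new step is an exact comparison between the generator for arbitrary $C$ and the one-spike generator.

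Section 2 states the result, and section 3 derives the diffusion. Section 4 shows when the hard edge law breaks down. Section 5 collects estimates for the limiting ensemble, and section 6 finds the exact order of the error. We conclude in section 7.

## 2. Formulation of the Problem

Let $W$ be a real $p\times n$ matrix with independent centred Gaussian columns of covariance $C>0$. Put $\nu=n-p\ge0$ and $\alpha=(\nu-1)/2$. The gap probability and the hard edge law are
$$E_{C,\nu}(t)=\mathbb P\big(\lambda_{\min}(WW^T)>t\big),\qquad \mathcal E_\nu(u)=\lim_{p\to\infty}E_{\mathbf 1_p,\nu}(u/4p).$$
Thus $\mathcal E_\nu$ is the Pfaffian computed in [2, 3]. The error of the best fit is
$$d=\inf_{\theta>0}\ \sup_{t>0}\ |E_{C,\nu}(t)-\mathcal E_\nu(\theta t)| .$$

Let $\ell_1\le\dots\le\ell_p$ be the eigenvalues of $C$. There is a unique $w\in[0,\ell_1)$ such that the numbers $x_j=w/(\ell_j-w)$ satisfy $\sum_jx_j(2+x_j)=|\nu-1|$. Define
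$$\delta=\frac1{\nu+1}\sum_{j=1}^px_j^3 .$$

**Theorem.** *There are absolute constants $c_1,c_2>0$ such that, for all $p\ge1$, $\nu\ge0$ and $C>0$,*
$$c_1\min(1,\delta)\le d\le c_2\min(1,\delta). \tag{2.1}$$

For $\nu=1$ we have $E_{C,1}(t)=\exp(-t\operatorname{tr}C^{-1}/2)$, so $d=\delta=0$. From now on $\nu\neq1$. Estimating $w$ gives three special cases.

1. If $(\nu+1)\|C^{-1}\|\le\operatorname{tr}C^{-1}$, then $d\asymp(\nu+1)^2\operatorname{tr}C^{-3}/(\operatorname{tr}C^{-1})^3$.
2. If $C=\mathbf 1_p$, then $d\asymp\min(1,(\nu+1)^2/p^2)$. The hard edge law holds exactly in the range $\nu=o(p)$.
3. Let $C=\operatorname{diag}(\ell,1,\dots,1)$ and $1\ll\nu\ll p$. The law holds if and only if $\nu^{1/3}(\ell/w_0-1)\to+\infty$, where $w_0=1-\sqrt{(p-1)/(n-2)}$.

We use two published facts about the limit laws. First, for fixed $\nu$ and $u\to\infty$ [19],
$$\log\mathcal E_\nu(u)=-u/8+\alpha\sqrt u+O(\log u). \tag{2.2}$$
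Second, consider the diffusion
$$dy=(s-r/2+y^2)\,dr+\sqrt2\,d\mathcal B_r, \tag{2.3}$$
where $\mathcal B$ is a Brownian motion. As $y(0)\to-\infty$, the probability that $y$ never explodes tends to $\Phi(s)=F_{\rm GOE}(-2^{2/3}s)$ [18, 14]. Here $F_{\rm GOE}$ is the Tracy-Widom distribution function. In particular $\Phi$ is smooth, $\Phi'<0$, and $\log(1-\Phi(-k^2))\sim-4k^3/3$ as $k\to\infty$.

It suffices to prove (2.1) along a subsequence of any given sequence of parameters. So we may assume that $\nu$ is fixed or tends to infinity, and that $\delta$ tends to zero or is bounded below. By continuity we may assume that $\ell_1$ is simple. The symbols $\lesssim$, $\asymp$ and $O$ hide constants that are uniform along the sequence, and $c$ is a small positive constant.

## 3. The Gap Probability at Finite $p$

Let $L>0$ be a random $p\times p$ matrix with density $\psi(L)\propto\det^\alpha L\,e^{-\operatorname{tr}L}$. Put $A=tC^{-1}/2$, with eigenvalues $a_1>a_2\ge\dots\ge a_p$. Then
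$$E_{C,\nu}(t)=F(A):=\mathbb P(L>A)=\int_{S>0}\psi(S+A)\,dS .$$

### 3.1 Elementary Properties

Take $A$ diagonal. Let $L'$ and $A'$ be the minors without the index $i$, and let $l$ be the rest of the $i$-th column of $L$. The Schur complement $G=1/(L^{-1})_{ii}$ has a Gamma law of shape $\alpha+1$ and is independent of $(l,L')$. Moreover,
$$L>A\iff L'>A'\ \text{ and }\ G>a_i+Q,\qquad Q=l^T[(L'-A')^{-1}-L'^{-1}]\,l. \tag{3.1}$$
The matrix $L'-ll^T/L_{ii}$ has a density of the form $\psi$ with the same $\alpha$. Hence zero eigenvalues can be appended to $A$ without changing $F$. Also $\mathbb P(G>x)\asymp(1+x)^\alpha e^{-x}$ for fixed $\nu$, so
$$\log F(b\oplus A)=\log F(A)-b+O(\log(2+b)). \tag{3.2}$$

Next we bound derivatives. Fix $k$. Suppose that some of the $a_j$ sum to $\gamma$, and that each of these is at most a sufficiently small multiple of $\gamma$. Then every partial derivative of order $k$ satisfies
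$$(1+\gamma)^2\gamma^k|\partial^kF|\lesssim(\nu+1)^{O(1)}. \tag{3.3}$$
Indeed, differentiating $\psi$ gives
$$|\partial^kF|\lesssim(\nu+1)^k\,\mathbb E\big[1_{L>A}\big(1+\max_i(L^{-1})_{ii}^k\big)\big],$$
where $i$ runs over the differentiated indices. On the event (3.1) we have $G>Q\ge\xi^TA'\xi$ with $\xi=L'^{-1}l$. Writing $Z=\gamma/\xi^TA'\xi$, we get $\gamma(L^{-1})_{ii}\le Z$ and $\gamma\le GZ$. The vector $\xi$ is distributed as a standard Gaussian vector divided by an independent $\chi_{\nu+2}$ variable. By the weighted AM-GM inequality, the required moments of $Z$ are $\lesssim(\nu+1)^{O(1)}$. This proves (3.3).

For $\alpha>0$, $F$ is log-concave in $A$ by Prékopa's theorem. For $\nu=0$, $e^{\operatorname{tr}A}F$ is convex. At fixed trace, $F$ is therefore Schur-concave in the first case and Schur-convex in the second. In particular the monotone limit
$$f(b,\gamma)=\lim_{m\to\infty}F\big(b\oplus(\gamma/m)\mathbf 1_m\big)$$
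exists. It is smooth for $b\ge0$, $\gamma>0$ by (3.3), and $f(0,\gamma)=\mathcal E_\nu(8\gamma)$.

### 3.2 Differential Equation

Let $\partial$ be the symmetric matrix with entries $\frac12(1+\delta_{ij})\partial/\partial L_{ij}$. Then $L\partial\psi=(\alpha-L)\psi$, and another differentiation gives
$$L\partial^2\psi=(\alpha-\tfrac12)\partial\psi-L\partial\psi-\tfrac{p+1}2\psi\mathbf 1-\tfrac12(\operatorname{tr}\partial\psi)\mathbf 1 .$$
The positive cone is invariant under congruences, so $\int_{S>0}S\partial\varphi=-\frac{p+1}2\mathbf 1\int_{S>0}\varphi$. Put $L=S+A$ and integrate over $S$:
$$A\partial^2F+(A-\alpha-\tfrac p2)\partial F+\tfrac12(\operatorname{tr}\partial F)\mathbf 1=0 .$$
With $F_i=\partial F/\partial a_i$, the diagonal entries read
$$a_iF_{ii}+(a_i-\alpha)F_i+\frac12\sum_{j\ne i}a_j\frac{F_i-F_j}{a_i-a_j}=0. \tag{3.4}$$
By (3.3) we may pass to the limit defining $f$:
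$$b^2f_{bb}+(b^2-\alpha b+\gamma/2)f_b=(\gamma/2)f_\gamma. \tag{3.5}$$

### 3.3 Diffusion

Write $b=a_1$ and $\kappa_j=1/(2b(b-a_j))$. Equation (3.4) with $i=1$ says that $\mathcal GF=0$, where
$$\mathcal G=\partial_b^2+\Big(1-\frac\alpha b+\sum_{j\ge2}a_j\kappa_j\Big)\partial_b-\sum_{j\ge2}a_j\kappa_j\partial_{a_j}.$$
In the associated process, $b$ diffuses and the other $a_j$ decrease without changing their order.

Stop the process when $b$ leaves $(1/R,R)$. No collision occurs before this time, because
$$\mathcal G\,[\log(b-a_2)-2(\alpha+1)\log a_2]\ge0 .$$
While $a_2\ge1/(2R)$, this local submartingale is bounded above, so it cannot tend to $-\infty$. The stopping time is finite because the drift of $b$ is bounded below. Since $F\to1$ as $b\to0$ and $F\to0$ as $b\to\infty$, we obtain the exact representation
$$E_{C,\nu}(t)=\lim_{R\to\infty}\mathbb P(b\text{ reaches }1/R\text{ before }R). \tag{3.6}$$

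## 4. Breakdown of the Hard Edge Law

### 4.1 Riccati Form at Large Topology

Let $\nu\to\infty$. For a finite family of positive numbers $a_j$, define $z>\max a_j$ by
$$x_j=\frac{a_j}{z-a_j},\qquad \sum_jx_j(2+x_j)=2\alpha .$$
Set
$$X_j=1+x_j,\quad z_*=\tfrac12\sum x_jX_j,\quad h=\Big(\tfrac12\sum x_jX_j^2\Big)^{-1/3},\quad s=h(z-z_*),$$
$$q_j=\frac{x_jX_j}{2z_*},\quad m_j=\tfrac12h^3x_jX_j^2,\quad \varepsilon_j=hX_j,\quad\varepsilon=\max\varepsilon_j .$$
Both $q$ and $m$ are probability vectors. We have $\alpha/2\le z_*\le\alpha$, $h\lesssim\nu^{-1/3}$ and $\varepsilon\le2$. For the full spectrum of $A$, the $x_j$ are those of section 2, and $s=hz_*(t/t_*-1)$ with $t_*=2wz_*$. We shall use the algebraic identity
$$a_j\kappa_j=\frac{x_j(2+x_j)}{2b}-\frac{x_jX_j}{2z}+\frac{(b-z)^2}{z}\,x_jX_j\kappa_j. \tag{4.1}$$

Choose as reference family the initial $a_j$, with or without $a_1$. Freeze $z,h,s,\varepsilon$, and denote the reference values of $m_j,\varepsilon_j$ by $m_j^*,\varepsilon_j^*$. For $j\ge2$ let $x_j,m_j,\varepsilon_j$ move with $a_j$. Define $y$ by $b=z(1+hy)$, and put
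$$\sigma=h\Big(z-\alpha+\tfrac12\sum_{j\ge2}x_j\Big),\quad \pi=h^2\Big(\alpha-\tfrac12\sum_{j\ge2}x_j(2+x_j)\Big),\quad\Lambda=\sum_{j\ge2}\frac{m_j}{1+\varepsilon_jy}.$$
By (4.1), the process with generator $zh^2b\,\mathcal G$ is
$$dy=[\sigma(1+hy)+\pi y+\Lambda y^2]\,dr+\sqrt{2(1+hy)}\,d\mathcal B_r. \tag{4.2}$$
From $\dot x_j=-x_j\varepsilon_j^2/(2+2\varepsilon_jy)$ we get
$$\dot\sigma=-\Lambda/2,\qquad0\le\dot\pi\le\varepsilon\Lambda,\qquad-2\varepsilon^2\Lambda\le\sum\dot m_j\le0. \tag{4.3}$$
Initially $|\sigma-s|\le\varepsilon$, $0\le\pi\le\varepsilon^2$ and $1-\varepsilon^3\le\sum_{j\ge2}m_j\le1$.

For $b\ge z$, the function $a/(b-a)-a/(z-a)$ decreases in $a$. Comparison with the reference family therefore gives
$$\text{drift of }y\ \ge\ \sigma+shy+y^2\sum_j\frac{m_j^*}{1+\varepsilon_j^*y}\qquad(y\ge0). \tag{4.4}$$

**Lemma 1.** *At any state of the process:*

*(a) if $y\le-1/2$ and $\sigma\le-1$, then $1-F\lesssim e^{-|\sigma|/10}$;*

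*(b) if $h|s|\le1/12$ and $y\ge32(5+|\sigma|)$, then $F\le e^{-y/2}$.*

*Proof.* (a) For $y\le0$, the drift of $U=e^{|\sigma|y/2}$ is at most
$$U\big[-\sigma^2(1+hy)/4+|\sigma|\Lambda y^2/2\big].$$
This is negative for $y\ge-1/4$, where $\Lambda\le2$. Otherwise it is $\lesssim\Lambda e^{-|\sigma|/10}$. Since $\dot\sigma=-\Lambda/2$, the time integral of this bound is $\lesssim e^{-|\sigma(0)|/10}$, and so is $U(0)$. The same bound follows for the probability that $y$ ever reaches $0$. Now use (3.6).

(b) Start at $y=Y$. By (4.4), the drift is at least $\sigma(0)-r/2+y/4$ while $y\ge1$. Hence $e^{4r-y}$ is a supermartingale while $y\ge4r+Y/2$. This line is reached with probability at most $e^{-Y/2}$. ∎

**Lemma 2.** *Suppose that, while $-1<y<k^5$, an Itô process has drift $y^2-k^2+O(1)$ and quadratic variation $(2+o(1))\,dr$. Then it leaves this interval within unit time, with probability tending to $1$ as $k\to\infty$.*

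*Proof.* Let $\zeta=k(y-k)^2$. The function $\log(1+\zeta)$ is $O(\log k)$ on the interval. Its drift is at least $2k(1+\zeta^2)/(1+\zeta)^2-o(k)\ge k/2$. Apply optional stopping. ∎

### 4.2 Tracy-Widom Limit

For the full spectrum of $A$ we claim that
$$\nu\to\infty,\ \varepsilon\to0\quad\Longrightarrow\quad F\to\Phi(s)\ \text{ at every fixed }s. \tag{4.5}$$

The process starts at $y=-1/\varepsilon$. Fix a large $Y$, and stop when $y=-Y$ or when $\sigma$ has decreased by $1$. Until then $\Lambda\ge\sum m_j\ge1/2$ by (4.3), and the drift of $-1/y$ is at least
$$\Lambda-|\sigma|/Y^2-\pi/Y\ge\Lambda/2 .$$
Thus the expected decrease of $\sigma$ is at most $1/Y$.

Afterwards the coefficients of (4.2) converge on compact sets to those of (2.3). If the limit process explodes, the original process reaches the region of Lemma 1(b). If it does not explode, apply Lemma 2 at a late time. An exit through the upper end leads to explosion with probability close to $1$, by the proof of Lemma 1(b). So, up to a small probability, the process visits $y\le-1$ with $\sigma$ very negative, and Lemma 1(a) applies. Letting $Y\to\infty$ proves (4.5).

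Applying (4.5) to $(\gamma/m)\mathbf 1_m$ with $m$ very large gives
$$\sup_\gamma|f(0,\gamma)-\Phi(\varsigma)|\to0,\qquad\varsigma=\omega\log(2\gamma/\alpha^2),\quad\omega=(\alpha/2)^{2/3}. \tag{4.6}$$

### 4.3 The Case of $\delta$ Bounded Below

Here we only have to exclude $d\to0$.

**Growing topology.** Let $\varrho=\omega/(hz_*)$ and $\mu=\sum q_jX_j\ge1+\delta$. By Jensen's inequality,
$$\varrho^3=\frac\mu4\Big(1+\sum\frac{q_j}{X_j}\Big)^2\ge\frac{(1+\mu)^2}{4\mu}\ge1+c .$$
Pass to a subsequence with $\varrho\to\varrho_\infty\in(1,\infty]$. If $d\to0$, then (4.6) gives shifts $s_0$ with
$$F-\Phi(\varrho s(1+o(1))+s_0)\to0\quad\text{for each fixed }s. \tag{4.7}$$
For $\varepsilon\to0$ this contradicts (4.5). So assume that $\varepsilon\ge\varepsilon_0>0$.

Lemma 1(a) bounds $F$ from below at one fixed value of $s$. Consider $s=-k^2$ with $k$ large. Then (4.7) forces $1-F\to0$ if $\varrho_\infty=\infty$, and otherwise
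$$\limsup(1-F)\le\exp\big(-(\tfrac43+o_k(1))\varrho_\infty^{3/2}k^3\big). \tag{4.8}$$
We contradict both conclusions by pushing $y$ upwards.

First let $\varrho_\infty<\infty$, so that $\mu$ is bounded. The set $J=\{j:X_j\le\nu^{1/6}\}$ has $q$-mass $1-o(1)$, and $\varepsilon_j^*\to0$ on it. By Cauchy-Schwarz,
$$\varrho^3\sum_Jm_j^*\ge\sum_J\frac{q_j}{X_j}\ \sum_Jq_jX_j\ge1-o(1).$$
Hence the sum in (4.4) is at least $\varrho_\infty^{-3}-o(1)$ for bounded $y$.

Add the drift $V/\sqrt2$ to $\mathcal B$ during $[0,T]$, where $V=4k^2/3$ and $T=2.8\,\varrho_\infty^{3/2}/k$. Stop when $y=64k^2$ or when $\sigma$ has decreased by $k$. With probability close to $1$, the martingale part of $y$ stays within $1/2$ of zero.

On this event (4.2)–(4.4) bound the drift below by $k^2/3-O(k)$, plus $\Lambda y^2$ for $y\le0$, or plus $\varrho_\infty^{-3}y^2$ for $y\ge0$. Thus $\int\Lambda\,dr=O(1)$ over the times with $y<-1/4$. At the other times $\Lambda\le2$. So $\sigma$ decreases only by $O(1)$. Since
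$$\int_0^\infty\frac{dy}{k^2/3+\varrho_\infty^{-3}y^2}<2.73\,\frac{\varrho_\infty^{3/2}}k,$$
the level $64k^2$ is reached before time $T$. The Cameron-Martin formula and Lemma 1(b) give
$$\liminf(1-F)\gtrsim e^{-V^2T/4-2V\sqrt T}\ge e^{-1.3\,\varrho_\infty^{3/2}k^3}.$$
This contradicts (4.8).

If $\varrho_\infty=\infty$, take $V=k^4$ and $T=1/k$ instead. The term $\varrho_\infty^{-3}y^2$ is then not needed, and the same argument gives $\liminf(1-F)>0$.

**Fixed topology.** Now $x_j\asymp a_j/\operatorname{tr}A$. Hence $a_1\ge\eta\gamma$ for some fixed $\eta\in(0,1)$, where $\gamma=\operatorname{tr}A$. By Schur monotonicity, $F(A)$ lies between $\mathbb P(G>\gamma)$ and $f(\eta\gamma,(1-\eta)\gamma)$. By (2.2) and (3.2), $\log F+\gamma$ therefore lies between $0$ and $\alpha\sqrt{8(1-\eta)\gamma}$, up to $O(\log(2+\gamma))$.

If $d\to0$, these bounds keep the fitted scale in a compact subset of $(0,\infty)$. Some function $f(0,\theta\gamma)$ then obeys them too. The linear term in (2.2) forces $\theta=1$, and the square root term gives a contradiction.

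## 5. The Limiting Ensemble with One Spike

In this section $\nu\to\infty$. From now on $h=(\alpha/2)^{-1/3}$, so that $h^2\omega=1$. We describe a pair $(b,\gamma)$ by $\varsigma$ from (4.6) and by $y$, where
$$u=\alpha b/\gamma=1+hy,\qquad\sigma=\omega(e^{\varsigma/\omega}-1).$$
Equation (3.5) becomes $\mathcal L_0f=0$, with
$$\mathcal L_0=u^2\partial_y^2+(\sigma u^2+y^2+hu/2)\partial_y-\tfrac12\partial_\varsigma .$$
We work in the range $|\varsigma|\le\log^3\nu$.

For $|y|\le\log^5\nu$ we use the interior parabolic Schauder estimates [20]. They bound each derivative of $f$ by $(2+|y|+|\varsigma|)^{O(1)}$ times the oscillation of $f$ on a small neighbourhood.

**Lemma 3.** *For $-1/h\le y\le-1$,*
$$y^2|f_y|+|y|^3|f_{yy}|+|f_\varsigma|\lesssim e^{-c|\varsigma|}. \tag{5.1}$$
*If $y\to-\infty$ and $\varsigma\to s$, then $f_\varsigma\to\Phi'(s)$ and $2y^2f_y\to\Phi'(s)$.*

*Proof.* For $y\le-1/2$ we have $\min(f,1-f)\lesssim e^{-c|\varsigma|}$. For negative $\varsigma$ this is Lemma 1(a). For positive $\varsigma$ it follows from $f(b,\gamma)\le f(0,\gamma)$, log-concavity and (4.6).

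Fix a large $R$. The interior estimates give (5.1) for $|y|\le R(1+|\varsigma|)$. Interpolation with (3.3) gives it on the line $\varsigma=-\log^3\nu$. In the remaining region, differentiate the equation:
$$(\mathcal L_0+2hu\partial_y+2y+O(1))f_y=0,\qquad(\mathcal L_0+4hu\partial_y+4y+O(1))f_{yy}=O(|f_y|).$$
Let $v=\exp(-c\sqrt{1+\varsigma^2})$. The first operator maps $vy^{-2}(1-|y|^{-1/2})$ to $-\frac12v|y|^{-3/2}+O(vy^{-2})$. The second maps $v|y|^{-3}$ to $-vy^{-2}+O(v|y|^{-3})$.

The maximum principle now bounds first $f_y$ and then $f_{yy}$. No boundary condition is needed at $u=0$, where $f$ is smooth, the diffusion vanishes and the drift points inwards. The equation then bounds $f_\varsigma$, and shows that $f_\varsigma-2y^2f_y\to0$ in the stated limit.

Finally, (5.1) gives $|f(b,\gamma)-f(0,\gamma)|\lesssim1/|y|$. So $f\to\Phi$ by (4.6). Log-concavity in $\gamma$ implies that the derivatives converge as well. ∎

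## 6. Microscopic Origin Limit

It remains to prove that $d\asymp\delta$ when $\delta\to0$. Fix a large absolute constant $J_0$.

### 6.1 The Range $\delta\le(\nu+1)^{-J_0}$

This range includes the case of fixed $\nu$. Put $P_k=\sum a_j^k$. Since $x_1\to0$, we have $x_j\sim|\alpha|a_j/P_1$. Using $P_2^2\le P_1P_3$, we obtain
$$\beta:=\frac{P_3}{P_1^3}-\frac{3P_2^2}{4P_1^4}\asymp\frac{\delta}{(\nu+1)^2},\qquad\frac{a_1}{P_1}\lesssim\delta^{1/3}.$$
We write $\tilde O$ for bounds that hold up to a factor $(\nu+1)^{O(1)}$. By the choice of $J_0$, terms $\tilde O(a_1/P_1)$ tend to zero.

Append three zero eigenvalues. Let $D_k$ be the confluent divided difference of the values $F_i$ at the nodes $a_i$, taken over $k$ of these zeros. Because $F$ is symmetric, divided differences over $k$ nodes are averages of $k$-th derivatives. Newton's formula and (3.3) give
$$F_j=D_1+a_jD_2+a_j^2D_3+\tilde O(a_j^3/P_1^4).$$
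At a zero eigenvalue, (3.4) therefore reads
$$2\alpha D_1=\sum_j(F_j-D_1)=P_1D_2+P_2D_3+\tilde O(P_3/P_1^4).$$

Replace each $a_j$ by $\lambda a_j$, with $0\le\lambda\le1$. Add $m\to\infty$ equal eigenvalues, with their sum chosen so that $\Gamma^2=P_1^2+2\alpha P_2$ stays constant. Along this path the two preceding formulas give
$$\frac{dF}{d\lambda}=D_3\Big(\frac{P_3'}3-\frac{P_2P_2'}{2P_1}\Big)+o(\beta).$$
By symmetry and (3.3), $P_1^3D_3$ varies by $o(1)$ along the path. Hence, uniformly in $t$,
$$F(A)=f(0,\Gamma)+\tfrac13\beta\Gamma^3D(\Gamma)+o(\beta),$$
where $D$ is the value of $D_3$ at $\lambda=0$.

To identify $D$, apply this formula to $f(b,\gamma)$ as $b\to0$. Differentiating along $(\gamma+b)^2+2\alpha b^2=\text{const}$ and using (3.5) yields
$$D(\gamma)=\Big[-\frac2\gamma(f_{bb}+f_b)+\frac{2\alpha(2\alpha+1)}{\gamma^2}f_b\Big]_{b=0}.$$
At $b=0$, equation (3.5) also gives $f_b=f_\gamma$ and $f_{bb}=f_{\gamma\gamma}+2\alpha f_\gamma/\gamma$. Constant multiples of $\beta\gamma f_\gamma$ can be absorbed in the scale. So, for some $\Gamma'=\Gamma(1+O(\delta))$ proportional to $t$,
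$$F(A)=f(0,\Gamma')-\tfrac23\beta H(\Gamma)+o(\delta),\qquad H(\gamma)=\gamma^2\Big[f_{bb}+\Big(1-\frac{\alpha^2}{2\gamma}\Big)f_b\Big]_{b=0}. \tag{6.1}$$

**Fixed topology.** By (3.3), $H$ is bounded, so $d\lesssim\delta$. If $d=o(\delta)$, then $H$ must be a multiple of $\gamma f_\gamma(0,\gamma)$. The same then holds for $\gamma^2(f_{\gamma\gamma}+f_\gamma)$, so $f_\gamma(0,\gamma)$ is proportional to a power of $\gamma$ times $e^{-\gamma}$. This contradicts (2.2).

**Growing topology.** For $|\varsigma|\le\log^3\nu$ we have $H=\alpha^2y^2(f_{yy}+\sigma f_y)$ at $y=-1/h$. By Lemma 3, $H/\alpha^2$ is bounded and tends to $\varsigma\Phi'(\varsigma)/2$ at fixed $\varsigma$. Outside this range, $\min(f,1-f)\lesssim e^{-c\log^3\nu}$ for $b\le\gamma/2\alpha$, and interpolation with (3.3) gives $H=o(1)$. Thus $d\lesssim\delta$.

At $\varsigma=\pm1$, the correction in (6.1) has size $\asymp\delta$ and opposite signs. A change of scale moves $f$ in the same direction at both points. Hence $d\gtrsim\delta$.

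### 6.2 The Range $\delta>(\nu+1)^{-J_0}$

Now $\nu\to\infty$. Put
$$N=\log^2(1/\delta),\qquad Y=N^2,\qquad\varepsilon=h(1+x_1),$$
with $x_1$ as in section 2. Since $\varepsilon\lesssim h+\delta^{1/3}$, both $\varepsilon$ and $\delta$ are smaller than every negative power of $N$.

**Comparison of generators.** Run the process $\mathcal G$. This time, recompute $z,z_*,x_j,q_j,m_j$ at each moment from the family $\rho=\{a_j\}_{j\ge2}$, as in section 4.1. Define
$$g=\frac{z_*}z,\quad e=z-\frac\alpha{2g}=\tfrac12\sum q_ja_j,\quad K=\sum q_j\kappa_j,\quad\tilde K=\sum m_j\kappa_j .$$
Differentiating the equation for $z$ gives $\mathcal Gz=-z\tilde K$ and $\mathcal Gg=gK$. By (4.1), the drift of $b$ is $1-g+2g(b-z)^2K$. We compare $F$ with $f$ at the point
$$b'=b-e,\qquad\gamma=\frac{\alpha^2}{2g}+e .$$
For any function $\varphi$ evaluated at $(b',\gamma)$, the chain rule gives
$$\mathcal G\varphi=\varphi_{bb}+(1-g)\varphi_b+K\big[(2g(b-z)^2+e)\varphi_b-\gamma\varphi_\gamma\big]+z(\tilde K-K)(\varphi_b-\varphi_\gamma). \tag{6.2}$$
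If $K$ and $\tilde K$ are both replaced by $K_0=1/(2b'^2)$, this is exactly the operator in (3.5), divided by $b'^2$.

Let $\langle\cdot\rangle$ denote the average with weights $q_j\kappa_j/K$. The identity $2b'^2\kappa_j-1=(a_j-2e)/b+2(a_j-e)^2\kappa_j$ gives
$$1-K_0/K=\langle(a-e)^2\rangle/b'^2 .$$
Next, $m_j\propto q_jX_j$ and $\kappa_j=1/(2b^2)+a_j\kappa_j/b$. Hence
$$0\le\tilde K/K-1\le\langle xa\rangle/b .$$
Since $\kappa_j$ increases with $a_j$, we also have $\langle a\rangle\ge2e$.

Let $y,\varsigma,\sigma,u$ be the coordinates of $(b',\gamma)$ from section 5. Use the time $r$ in which the generator is $\mathcal L=\mathcal G/(2\omega K)$. For $|\varsigma|\le4N$ and $y\le2Y$, formula (6.2) becomes
$$\mathcal L\varphi=\mathcal L_0\varphi-\vartheta\,[\varphi_{yy}+(\sigma+O(h))\varphi_y]+\vartheta'\,\frac{h\gamma}\alpha(\varphi_b-\varphi_\gamma), \tag{6.3}$$
$$\vartheta=u^2(1-K_0/K)\asymp\langle x^2/X^2\rangle,\qquad0\le\vartheta'\lesssim hX_2\min(1,\vartheta/u).$$

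We next control the $x_j$. Deleting $a_1$ changes $z$ by a relative amount $O(X_1^2/\nu)=o(1/X_1)$. So the initial $x_j$ agree with those of section 2 up to factors $1+o(1)$, and $y(0)\sim-1/\varepsilon$. Along the process,
$$\frac{d\log x_j}{dr}=\frac{h^2X_j(\tilde K-\kappa_j)}{2K}. \tag{6.4}$$
Thus $x_2$ decreases, and $hX_2\lesssim\varepsilon$ at all times. For $\delta_\rho=\sum_{j\ge2}x_j^3/(\nu+1)$ it follows that
$$\frac{d\delta_\rho}{dr}=-\frac{3z_*}{\nu+1}h^2\langle x^2\rangle+O(\varepsilon^2\delta_\rho). \tag{6.5}$$
Finally, (3.5) gives $(h\gamma/\alpha)|f_b-f_\gamma|\lesssim u(|f_y|+|f_{yy}|)$. Therefore
$$\mathcal Lf=-\vartheta\,[f_{yy}+\sigma f_y+O(\varepsilon)(|f_y|+|f_{yy}|)]. \tag{6.6}$$

**Stopping.** Choose $t$ so that $s=\varsigma(0)$ lies in $[-N,N]$. Let $T_1$ be the first time that $y=-Y$. Let $T\ge T_1$ be the first time that either $y=Y$, or $\varsigma\le-N$ and $y\le-1$. We also stop if $\varsigma=-3N$, or if the martingale part of $y$ reaches $\pm N^{3/2}$.

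By (6.3), $\dot\varsigma=-\frac12+o(1)$ and the drift of $y$ is at least $y^2-O(N)$. Hence $T_1\lesssim1/Y$, and $|y|\le2Y$ on $[T_1,T]$. In this box, the coefficients of both $\mathcal L$ and $\mathcal L_0$ differ from those of
$$\mathcal R=\partial_y^2+(\varsigma+y^2)\partial_y-\tfrac12\partial_\varsigma$$
by at most $(\varepsilon+\delta)N^{O(1)}$.

The two additional stopping rules act with probability $O(e^{-cN})$. This follows from Lemma 2 on successive unit intervals, and from the exponential martingale inequality. Otherwise Lemma 1, with the current $\rho$ as reference family, applies at time $T$. It shows that $F$ and $f$ are within $O(e^{-cN})$ of the same value, $0$ or $1$. Since $F$ is a martingale, at the initial state
$$F-f=\mathbb E\int_0^T\mathcal Lf\,dr+o(\delta). \tag{6.7}$$

**The interval $[0,T_1]$.** Here $\sigma=s+o(1)$ and $|y|\asymp(z-b)/(hz)$. Since $b>a_j$, we have $y^{-2}\gtrsim h^2X_j^2$ for every $j$. The reverse bound holds if $z-b\ge(z-a_j)/2$. For the other $j$ we have $\kappa_j\le2X_jK$. Consequently
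$$h^2\langle x^2\rangle\lesssim\vartheta/y^2\lesssim h^2\langle x^2\rangle+\delta_\rho/y^2 .$$
Put $I=\int_0^{T_1}\vartheta y^{-2}dr$. By (6.5),
$$I\lesssim\delta,\qquad I+\delta_\rho(T_1)\gtrsim\delta_\rho(0). \tag{6.8}$$
By (6.6) and Lemma 3, this interval contributes $O(\delta)$ to (6.7). For fixed $s$ its contribution is
$$\tfrac12s|\Phi'(s)|\,\mathbb EI+o(\delta). \tag{6.9}$$

**The interval $[T_1,T]$.** Here $q_j\kappa_j/K=m_j(1+O(\varepsilon Y))$. By (6.4), each $x_j$ changes by a factor $1+O(\varepsilon^2N)$. Thus
$$\vartheta=\vartheta(T_1)(1+O(\varepsilon Y)),\qquad\vartheta(T_1)\asymp\delta_\rho(T_1).$$
If $\mathcal R\varphi=0$, direct differentiation gives
$$\mathcal R(y\varphi_y-\varsigma\varphi_\varsigma)=3(\varphi_{yy}+\varsigma\varphi_y).$$
Put $\chi=yf_y-\varsigma f_\varsigma$. The interior estimates and (6.6) show that
$$\mathcal Lf=-\tfrac13\vartheta(T_1)\,\mathcal L\chi+O\big(\delta(\varepsilon+\delta)N^{O(1)}\big).$$
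They also give $\mathbb E|\chi(T)|=o(1)$. So this interval contributes $\frac13\mathbb E[\vartheta(T_1)\chi(T_1)]+o(\delta)$. By Lemma 3 this is $O(\delta)$, and for fixed $s$ it equals
$$\tfrac13s|\Phi'(s)|\,\mathbb E\vartheta(T_1)+o(\delta). \tag{6.10}$$

**Removal of the last spike.** For a constant $g_0$, consider the following curve with parameter $x\ge0$, where $X=1+x$:
$$z=\frac{2\alpha+x^2}{4g_0},\qquad b=\frac{zx}X,\qquad\gamma=z\Big(\alpha-x-\frac{x^2}2\Big).$$
One such curve passes through the initial point $(b',\gamma)$. There $u\asymp x_1/X_1$ and $1-u\asymp1/X_1$, so the parameter is some $\bar x\asymp x_1$. At $x=0$ the curve ends at $(0,\Gamma')$, where $\Gamma'=\alpha^2/(2g_0)$ is proportional to $t$.

Along the curve, $d\gamma=-X^2db$, $\sigma=s+o(1)$ and $y\sim-1/(hX)$. Equation (3.5) gives
$$\frac{df}{db}=-\frac{2z^2x^2}\gamma\Big[f_{bb}+\Big(1-g_0-\frac Xz\Big)f_b\Big].$$
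In the scaled variables this reads
$$\frac{df}{dx}=-(2+o(1))\frac{x^2}\alpha\,y^2\,[f_{yy}+(s+o(1))f_y].$$
By Lemma 3, $f(b',\gamma)-f(0,\Gamma')=O(\delta)$. For fixed $s$ this difference equals
$$s|\Phi'(s)|\,\frac{\bar x^3}{3\alpha}+o(\delta). \tag{6.11}$$

**Collecting the terms.** We have shown that $|F(A)-f(0,\Gamma')|\lesssim\delta$ for $|s|\le N$. At $s=\pm N$, the value $f(0,\Gamma')$ is within $O(e^{-cN})$ of $0$ or $1$. Monotonicity in $t$ extends the bound to all $t$, so $d\lesssim\delta$.

At $s=\pm1$, the three contributions (6.9)–(6.11) all have the sign of $s$. By (6.8), their total size is
$$\gtrsim\delta_\rho(0)+x_1^3/\nu\asymp\delta .$$
As in section 6.1, no change of scale removes both errors. Hence $d\gtrsim\delta$. Together with sections 4.3 and 6.1, this proves the Theorem. ∎

## 7. Conclusion

We have determined the domain of validity of the hard edge law for the smallest eigenvalue of correlated real Wishart matrices, together with the exact order of its error. A single number $\delta$ accounts for finite size, growing topology and small eigenvalues of $C$. This answers the question on the breakdown of universality raised in [3]. Along the way we obtained the exact representation (3.6), and the Tracy-Widom limit (4.5) without any restriction on $n/p$.

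The constants $c_1,c_2$ come from a subsequence argument and are not explicit. The proof uses equation (3.4), so it is restricted to Gaussian entries with one-sided correlations. It does not give the exact order of the error for doubly correlated ensembles.

## References

1. A. Edelman, *Linear Algebra Appl.* **159** (1991) 55.
2. T. Nagao and P. J. Forrester, *Nucl. Phys. B* **509** (1998) 561.
3. T. Wirtz, G. Akemann, T. Guhr, M. Kieburg and R. Wegner, *The smallest eigenvalue distribution in the real Wishart-Laguerre ensemble with even topology*, arXiv:1502.03685.
4. T. Wirtz and T. Guhr, *Distribution of the smallest eigenvalue in complex and real correlated Wishart ensembles*, arXiv:1310.2467.
5. A. Edelman, A. Guionnet and S. Péché, *Ann. Appl. Probab.* **26** (2016) 1659.
6. F. Bornemann, *Ann. Appl. Probab.* **26** (2016) 1942.
7. W. Hachem, A. Hardy and J. Najim, *Electron. J. Probab.* **21** (2016), paper 1.
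8. P. J. Forrester and A. K. Trinh, *Stud. Appl. Math.* **143** (2019) 315.
9. P. J. Forrester, A. A. Rahman and B.-J. Shen, arXiv:2611.10990.
10. Y. Li, B. Valkó and J. Xu, *Soft edge limit of the Laguerre beta-ensemble at the lower edge*, arXiv:2607.08536.
11. A. Knowles and J. Yin, *Probab. Theory Relat. Fields* **169** (2017) 257.
12. Z. Fan and I. M. Johnstone, *Ann. Appl. Probab.* **32** (2022) 2967.
13. J. Baik, G. Ben Arous and S. Péché, *Ann. Probab.* **33** (2005) 1643.
14. A. Bloemendal and B. Virág, *Probab. Theory Relat. Fields* **156** (2013) 795.
15. R. J. Muirhead, *Ann. Math. Statist.* **41** (1970) 991.
16. J. Dubédat, *Comm. Pure Appl. Math.* **60** (2007) 1792.
17. J. A. Ramírez and B. Rider, *Probab. Theory Relat. Fields* **169** (2017) 425.
18. J. A. Ramírez, B. Rider and B. Virág, *J. Amer. Math. Soc.* **24** (2011) 919.
19. J. A. Ramírez, B. Rider and O. Zeitouni, *Electron. Commun. Probab.* **16** (2011) 741.
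20. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
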